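\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\U{{\mathcal U}}
\DeclareMathOperator{\asdim}{asdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{A note on nerves and asymptotic dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujiwara and Whyte proved that a geodesic space of asymptotic dimension one
whose first homology is generated by loops of bounded length is
quasi-isometric to an unbounded tree. We give a short proof which quotes only
the Mayer--Vietoris sequence. The tree is the nerve of a covering.
\end{abstract}

\maketitle

\section*{Introduction}

We give a direct proof of a theorem of Fujiwara and Whyte \cite{FW} on spaces
of asymptotic dimension one, in which the required tree is read off from a
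single covering. We begin with the definitions.

A covering has {\it multiplicity} at most $n$ if no point belongs to more than
$n$ of its members. A covering of a metric space has {\it $L$-multiplicity} at
most $n$ if no closed ball of radius $L$ meets more than $n$ of its members.
Following Gromov \cite{Gr}, the {\it asymptotic dimension} $\asdim X$ is the
least $n\ge 0$ such that, for every $L$, the space $X$ has a covering of
$L$-multiplicity at most $n+1$ by sets of uniformly bounded diameter. In
particular, a bounded space has asymptotic dimension zero.

Homology is singular homology with integer coefficients. The group $H_1(X)$ is
{\it uniformly generated} if, for some $L>0$, the loops of length at most $L$
generate it.

\begin{theorem}[Fujiwara--Whyte \cite{FW}]\label{main}
Suppose that $X$ is a geodesic metric space, that $\asdim X=1$, and that
$H_1(X)$ is uniformly generated. Then there is a quasi-isometry from $X$ to an
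unbounded simplicial tree.
\end{theorem}

\noindent
{\bf Remark}: We do not assume that $X$ is proper or complete. The theorem is
applied in \cite{FW} to finitely presented groups, to Gromov hyperbolic spaces
and to curve graphs, and an example there shows that the hypothesis on
$H_1(X)$ cannot be dropped.

\medskip

Our proof takes a covering given by the definition of asymptotic dimension,
thickens its members, and splits them into path components. The nerve of the
new covering is quasi-isometric to $X$ for the usual reasons. The point is
that this nerve is already a tree.

The proof in \cite{FW} first cones off balls to obtain a quasi-isometric space
with $H_1=0$. It then fills loops by surfaces, applies a covering lemma from
dimension theory to these surfaces, and obtains the tree from Manning's
bottleneck theorem \cite[Theorem 4.6]{Man}. None of these steps is needed
here. Manning's theorem is also used in Margolis's characterization of
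quasi-trees by coarse cohomological dimension \cite{Mar}.

We know of two proofs which avoid Manning's theorem. Cencelj, Dydak,
Vavpeti\v{c} and Virk \cite[Section 7]{CDVV} use their description of
asymptotic dimension by Rips complexes. They pass from the homological
hypothesis to coarse simple connectivity, and then factor a map between Rips
complexes through a tree, up to contiguity. The proof closest to ours is that
of Bell and Dranishnikov \cite[Theorem 48]{BD}, who assume that $\pi_1(X)$ is
uniformly generated. They start from a quasi-isometry of $X$ to a graph which
is Lipschitz with a small constant, lift it to the universal cover of the
graph, and note that the lift is a quasi-isometry onto its image. That route
needs the description of asymptotic dimension by Lipschitz maps to polyhedra,
the lifting criterion, and a further argument to replace $\pi_1$ by $H_1$. We
share with it the idea of comparing $X$ to a graph. But once the members of the
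covering are connected, there is no continuous map to construct and nothing to
lift, and the hypothesis on $H_1(X)$ can be used as it stands.

The topological principle involved is not new. Lemma \ref{nerve} below is a
variant of the classical argument that the vanishing of $H_1$ implies
unicoherence; see \cite{St} for unicoherent spaces and their early literature.
It is also closely related to the fact that $H_1(X)$ maps onto the first
homology of the nerve of a covering by path connected open sets, proved for
compact $X$ and mod $2$ coefficients in \cite[Theorem 8]{DMW}. Our contribution
is the observation that this principle is all that Theorem \ref{main} requires.

\section{Proofs}

We use one fact from algebraic topology, the Mayer--Vietoris sequence
\cite[Section 2.2]{Ha}: if a space $X$ is the union of open sets $U$ and $W$,
then there is an exact sequence
\[
H_1(U)\oplus H_1(W)\xrightarrow{\ \alpha\ } H_1(X)\longrightarrow
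H_0(U\cap W)\xrightarrow{\ \beta\ } H_0(U)\oplus H_0(W),
\]
where $\alpha$ and $\beta$ are induced, up to sign, by the inclusions. In
particular, if $\alpha$ is surjective then $\beta$ is injective.

Let $\U$ be a covering of multiplicity at most two by non-empty sets. Its
{\it nerve} is the graph with vertex set $\U$ in which two distinct members
are joined by one edge, of length $1$, when they intersect.

\begin{lemma}\label{nerve}
Let $\U$ be a covering of a topological space $X$ by non-empty path connected
open sets, of multiplicity at most two. Suppose that $H_1(X)$ is generated by
loops each of which lies in a member of $\U$. Then the nerve of $\U$ contains
no cycle.
\end{lemma}

\begin{proof}
Suppose that $U,V_1,\dots,V_n$, with $n\ge 2$, are the distinct vertices of a
cycle, in order. Let $W$ be the union of all members of $\U$ other than $U$.
Then $X=U\cup W$, and each generating loop lies in $U$ or in $W$. So $\alpha$
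is surjective, and therefore $\beta$ is injective.

Choose $x\in U\cap V_1$ and $y\in U\cap V_n$. These points are joined by a
path in $U$, and by a path in $V_1\cup\dots\cup V_n\subset W$. Since $\beta$
is injective, they are joined by a path in $U\cap W$. But $U\cap W$ is the
union of the open sets $U\cap V$ with $V\in\U\setminus\{U\}$, and these sets
are pairwise disjoint because no point lies in three members of $\U$. As $x$
and $y$ lie in different ones, there is no such path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $L>0$ such that the loops of length at most $L$ generate $H_1(X)$. Take a
covering $\{O_i\}$ of $X$ of $L$-multiplicity at most two, by sets of diameter
at most some $C<\infty$. Write $B(x)$ for the open ball of radius $L$ about
$x$, put
\[
N_i=\bigcup_{x\in O_i}B(x),
\]
and let $\U$ be the set of all path components of all the $N_i$. Its members
have diameter at most $D=C+2L$. A point $z$ lies in $N_i$ only if $B(z)$ meets
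$O_i$. Hence $z$ lies in at most two of the $N_i$, and so in at most two
members of $\U$.

Since $X$ is geodesic, open balls of every radius are path connected. Thus the
members of $\U$ are open, and for each $x\in X$ we can choose $f(x)\in\U$
containing $B(x)$. A loop of length at most $L$ through $x$ stays within $L/2$
of $x$, so it lies in $f(x)$. By Lemma \ref{nerve}, the nerve $T$ of $\U$
contains no cycle.

It remains to compare distances. If $d(x,y)<L$ then $y\in f(x)\cap f(y)$, so
$f(x)$ and $f(y)$ are equal or adjacent in $T$. For arbitrary $x$ and $y$,
cutting a geodesic between them into $\lfloor d(x,y)/L\rfloor+1$ equal pieces
therefore gives the upper bound in
\begin{equation}\label{qi}
\frac{d(x,y)}{D}-1\ \le\ d_T\bigl(f(x),f(y)\bigr)\ \le\ \frac{d(x,y)}{L}+1 .
\end{equation}
For the lower bound, an edge path of length $n$ from $f(x)$ to $f(y)$ is a
sequence of $n+1$ sets of diameter at most $D$, each meeting the next, with
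$x$ in the first and $y$ in the last. Hence $d(x,y)\le (n+1)D$.

Every vertex $U$ of $T$ is equal or adjacent to $f(x)$ for any $x\in U$.
Together with \eqref{qi}, this shows that $T$ is connected, hence a tree, and
that $f\colon X\to T$ is a quasi-isometry. Finally, $X$ is unbounded because
$\asdim X\ne 0$, so $T$ is unbounded.
\end{proof}

\noindent
{\bf Remark}: As in \cite{FW}, a covering is needed at one scale only. Here
that scale is exactly the bound $L$ on the lengths of the generating loops,
and \eqref{qi} gives the quasi-isometry constants in terms of $L$ and $C$.

\medskip

\noindent
The passage to path components cannot be omitted, even when $X$ is a line:

\begin{example}
Let $X=\R$ and $L=1$. Start with the intervals $O_k=[3k,3k+3)$, $k\in\Z$, whose
thickenings are $N_k=(3k-1,3k+4)$, and merge $O_0$ and $O_3$ into one set. The
resulting covering is uniformly bounded and has $1$-multiplicity two, but the
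sets $N_0\cup N_3$, $N_1$, $N_2$ form a cycle in the nerve of its thickening.
Splitting $N_0\cup N_3$ into its two components turns this nerve into a line.
\end{example}

\end{document}
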